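\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\B}{\mathcal B}
\newcommand{\cee}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\sss}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ekr}{Erd\H{o}s--Ko--Rado}

\begin{document}

\title{Stability in the \ekr{} Theorem\\ by completing squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K_p(n,k)$ be obtained from the Kneser graph $K(n,k)$ by keeping
each edge independently with probability $p$. Devlin and Kahn found, up to a
constant factor, the least $p$ for which the stars are likely to be the only
maximum independent sets of $K_p(n,k)$, and showed that a fixed $p<1$ is enough
when $n=2k+1$.

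We give a short proof of their theorem, with explicit constants. It treats all
$n$ and $k$ together, and needs only elementary linear algebra and the
\ekr{} Theorem itself.
\end{abstract}

\section{Introduction}

Many extremal theorems survive when most of their constraints are discarded
at random. Proofs of this usually begin by showing that nearly
extremal configurations resemble extremal ones, and that is often the hard
part. This note concerns a case in which the step can be skipped.

\medskip
For $n>2k$, the \emph{Kneser graph} $K(n,k)$ is the disjointness graph on
$\K=\binom{[n]}{k}$. Its \emph{stars}, $\K_x=\{A\in\K:x\in A\}$, are
independent sets of size $M=\binom{n-1}{k-1}$. By the \ekr{} Theorem
\cite{EKR}, every other independent set is smaller. A spanning subgraph of
$K(n,k)$ is called \emph{EKR} if its maximum independent sets are still just
the stars. Let $K_p(n,k)$ be the spanning subgraph that keeps each edge
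independently with probability $p$. Bollob\'as, Narayanan and Raigorodskii
\cite{BNR} raised the following problem.

\begin{question}
How small can $p$ be if $K_p(n,k)$ is to be EKR almost surely?
\end{question}

\noindent
(\emph{Almost surely}, or \emph{a.s.}, means with probability tending to 1 as
$n\to\infty$, where $k$ may depend on $n$. Logarithms are natural.)

The first obstruction is a $k$-set that lies outside some star and has lost all
its edges to that star. Such sets disappear at about
\[
p_0(n,k)=\begin{cases}
\binom{n-k-1}{k-1}^{-1}\log\big(n\binom{n-1}{k}\big)&\text{if }n\ge 2k+2,\\[2pt]
3/4&\text{if }n=2k+1,
\end{cases}
\]
so one cannot go below $(1-o(1))p_0$. Following \cite{BNR} and work of Balogh,
Bollob\'as and Narayanan \cite{BBN}, Das and Tran \cite{DT} showed that $p_0$
is the right order of magnitude when $k/n$ is bounded away from $1/2$.
Devlin and Kahn \cite{DK} removed this restriction.

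\begin{thm}[Devlin and Kahn]\label{MT}
For some constant $p<1$, the graph $K_p(2k+1,k)$ is a.s.\ EKR.
For some constant $C$, the graph $K_p(n,k)$ is a.s.\ EKR whenever $n>2k$ and
$p>Cp_0(n,k)$.
\end{thm}

\noindent
We will prove this with $p=1-2^{-256}$ and $C=128$, and with failure
probability at most $6/\binom nk$. The constants have not been optimized.

\medskip
The proof in \cite{DK} bounds the number of edges spanned by an $M$-subset of
$\K$ from below, in terms of its distance from the nearest star. There are
three ranges of distances. The first uses the removal lemma of \cite{DT},
which rests on Filmus's Friedgut--Kalai--Naor theorem for the slice
\cite{FilmusFKN}. The second uses an eigenvalue computation in the Johnson
scheme, and the third the log-Sobolev inequality of Lee and Yau \cite{LY}.
For $k\le 6(n-2k)$ the theorem is quoted from \cite{DT}.
Sharper results are now known. Balogh, Krueger and Luo \cite{BKL} showed that
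$p\ge(1+\varepsilon)p_0$ suffices, taking the edge bounds of \cite{DT,DK} as
input, and Yang \cite{Yang}, building on \cite{DT,BKL}, completed the proof of
a hitting time version. We recover neither these refinements nor the edge
bounds.

The present proof uses none of these tools, and never locates a nearby
star. Instead it shows directly that a family spanning few edges has a short
description. The number of edges is a positive semidefinite quadratic form in
the family's indicator function. Completing squares in this form gives a rule
for guessing each value of the indicator from the earlier values, and, apart
from $n$ exceptional positions, each wrong guess accounts for many edges. So
we may describe the family by listing the wrong guesses.

The ingredients have familiar sources. The form is the slack in Hoffman's
ratio bound, as in Lov\'asz's proof of the \ekr{} bound \cite{Lovasz}, and it is
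also the starting point of \cite{DT}. Antisymmetrizing under transpositions is
standard in analysis on $\binom{[n]}k$ (see e.g.\ \cite{FilmusBasis}).
Completing squares and then fixing one coordinate at a time underlies the
lattice algorithms of Fincke and Pohst \cite{FP} and Babai \cite{Babai}.
The union bound is the one used in \cite{DK}, and the plan of evaluating it by
counting cheap configurations was suggested by Karger's treatment of small cuts
\cite{Karger}.

\section{Proof}

\emph{Notation.}
We assume $k\ge2$, since $p_0(n,1)>1$ for $n\ge4$. Set
\[
v=\binom nk,\qquad D=\binom{n-k-1}{k-1}.
\]
Let $\cee$ consist of the subfamilies of $\K$ of size $M$ other than the
stars. For $\F\subseteq\K$, write $\one_\F$ for the indicator function of $\F$
and $e(\F)$ for the number of edges of $K(n,k)$ inside $\F$.

\bigskip
Our only assumption on $p$ will be
\begin{equation}\label{p}
(1-p)^D\le v^{-128}.
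\end{equation}
This covers both parts of Theorem~\ref{MT}. If $n=2k+1$, then $D=k$ and
$v\le4^k$, so \eqref{p} holds for $p\ge1-2^{-256}$. If $n\ge2k+2$, it holds for
$p\ge128p_0$, because $1-p\le e^{-p}$ and $v\le n\binom{n-1}k$.

If no member of $\cee$ is independent in $K_p(n,k)$, then $K_p(n,k)$ is EKR.
(An independent set of size $M+1$ would then contain two different stars,
whereas $|\K_x\setminus\K_y|=\binom{n-2}{k-1}>1$ for $x\neq y$.) It is therefore enough to
prove
\begin{equation}\label{toshow}
\sum_{\F\in\cee}(1-p)^{e(\F)}\le 6/v.
\end{equation}
The short descriptions mentioned above are supplied by the following lemma.

\begin{lemma}\label{ML}
{\rm(a)} Every $\F\in\cee$ satisfies $e(\F)\ge D/16$.

\smallskip\noindent
{\rm(b)} There are a family $\B\subseteq\K$ of size $n$ and, for each
$\F\in\cee$, a family $\sss(\F)\subseteq\K$, such that
$e(\F)\ge|\sss(\F)|D/64$ and the map $\F\mapsto(\F\cap\B,\sss(\F))$ is
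injective on $\cee$.
\end{lemma}

Let us deduce \eqref{toshow} before proving this. Call $\F\in\cee$ \emph{light}
if $|\F\cap\B|\le2k$. The image of any $\F\in\cee$ under a uniformly random
permutation of $[n]$ contains on average $nM/v=k$ members of $\B$, so it is
light with probability at least $1/2$. Thus at least half of each orbit in
$\cee$ is light. As $e(\F)$ is constant on orbits, the light families
contribute at least half of the sum in \eqref{toshow}.

For light $\F$, the number of possibilities for $\F\cap\B$ is at most
\[
\sum_{i\le2k}\binom ni\le\Big(\frac{en}{2k}\Big)^{2k}
\le\Big(\frac nk\Big)^{3k}\le v^3,
\]
where we used $e^2/4<2<n/k$. The two parts of the lemma together give
$128e(\F)/D\ge4+|\sss(\F)|$, so $(1-p)^{e(\F)}\le v^{-4-|\sss(\F)|}$ by
\eqref{p}. By injectivity, the sum in \eqref{toshow} is at most
\[
2v^3\sum_{\sss\subseteq\K}v^{-4-|\sss|}
=\frac2v\Big(1+\frac1v\Big)^{v}<\frac6v,
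\]
as required.\qed

\bigskip
For Lemma~\ref{ML} we need two facts about a quadratic form. Let $\Gamma$ be
the adjacency matrix of $K(n,k)$, and for $f:\K\to\mathbb R$ put
\[
Q(f)=\frac12\bigg[f^{\mathsf T}\Gamma f+D\sum_Af(A)^2
-\frac DM\Big(\sum_Af(A)\Big)^2\bigg].
\]
This form is invariant under permutations of $[n]$, and
\begin{equation}\label{Qe}
Q(\one_\F)=e(\F)\quad\text{whenever }|\F|=M.
\end{equation}
The first fact is well known \cite{Lovasz}; we include the short proof.

\begin{prop}\label{psd}
The form $Q$ is positive semidefinite.
\end{prop}

\begin{proof}
The graph $K(n,k)$ is regular of degree $\binom{n-k}k$, and
$\binom{n-k}k+D=Dn/k=Dv/M$. So the matrix of $Q$ annihilates the constants, and on
their orthogonal complement it acts as $(\Gamma+DI)/2$. It remains to show that
$\lambda\ge-D$ if $\Gamma f=\lambda f$ with $f$ nonconstant.

For some transposition $\sigma=(x\,y)$, the function $g(A)=f(A)-f(\sigma A)$ is
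not identically zero. It satisfies $\Gamma g=\lambda g$ and is supported on the
sets containing exactly one of $x,y$. Each of these sets is disjoint from
exactly $D$ others of the same kind. Evaluating $\Gamma g=\lambda g$ where $|g|$
is largest gives $|\lambda|\le D$.
\end{proof}

In particular $\sqrt Q$ is a seminorm. The second fact is that it controls
second differences. A \emph{square} is a quadruple
\[
R=(A_1,A_2,A_3,A_4)=
\big(T\cup\{x,x'\},\ T\cup\{y,x'\},\ T\cup\{x,y'\},\ T\cup\{y,y'\}\big),
\]
where $x,y,x',y'\in[n]$ are distinct and $T$ is a $(k-2)$-set avoiding them. Write
\[
\partial_Rf=f(A_1)-f(A_2)-f(A_3)+f(A_4).
\]

\begin{prop}\label{square}
For every $f:\K\to\mathbb R$ and every square $R$,
\[
Q(f)\ge\frac D{16}(\partial_Rf)^2.
\]
\end{prop}

\begin{proof}
With $R$ as above, let $\sigma=(x\,y)$, $\tau=(x'\,y')$ and
\[
g(A)=f(A)-f(\sigma A)-f(\tau A)+f(\sigma\tau A).
\]
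Since $\sqrt Q$ is a permutation-invariant seminorm, $Q(g)\le16Q(f)$.

Let $U,U'$ range over the $(k-2)$-subsets of $[n]\setminus\{x,y,x',y'\}$, and
put $h(U)=g(U\cup\{x,x'\})$. Then $h(T)=\partial_Rf$, so we want
$Q(g)\ge Dh(T)^2$. The function $g$ equals $h(U)$ at $U\cup\{x,x'\}$ and
$U\cup\{y,y'\}$, equals $-h(U)$ at $U\cup\{y,x'\}$ and $U\cup\{x,y'\}$, and
vanishes on all sets not of these forms. In particular its sum is zero. Two such sets,
built on $U$ and $U'$, are disjoint exactly when $U\cap U'=\emptyset$ and
the added pairs are complementary, and then the two signs agree. Each $U$ is
disjoint from $d:=\binom{n-k-2}{k-2}$ sets $U'$. Hence, summing over ordered
pairs $(U,U')$,
\begin{align*}
Q(g)&=2\sum_{U\cap U'=\emptyset}h(U)h(U')+2D\sum_Uh(U)^2\\
&=\sum_{U\cap U'=\emptyset}\big(h(U)+h(U')\big)^2+2(D-d)\sum_Uh(U)^2.
\end{align*}
Here $D-d=\binom{n-k-2}{k-1}\ge1$, because $n>2k$.

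If $k=2$, the only $U$ is $T=\emptyset$, and $Q(g)=(2+2D)h(T)^2$. If $k\ge3$,
keep only the terms belonging to $T$, to the $d$ sets disjoint from $T$, and to
the pairs these form with $T$. Since $(a+b)^2+b^2\ge a^2/2$, we get
\begin{align*}
Q(g)&\ge2(D-d)h(T)^2
+2\sum_{U:\,U\cap T=\emptyset}\Big[\big(h(T)+h(U)\big)^2+h(U)^2\Big]\\
&\ge\big(2(D-d)+d\big)h(T)^2\ \ge\ Dh(T)^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ML}]
Order the members of $\K$ by increasing sum of elements, breaking ties
arbitrarily, and let
\[
\B=\{A\in\K:\ A\subseteq[k+1]\ \text{ or }\ A\supseteq[k-1]\}.
\]
Then $|\B|=(k+1)+(n-k+1)-2=n$. Moreover,
\begin{equation}\label{last}
\text{each $A\in\K\setminus\B$ lies in a square whose other three members
precede $A$.}
\end{equation}
Indeed, let $x<x'$ be the two largest elements of $A$, and $y<y'$ the two
smallest elements of $[n]\setminus A$. From $A\not\supseteq[k-1]$ we get
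$y\le k-1<x$, and from $A\not\subseteq[k+1]$ we get $y'\le k+1<x'$. So the
square with $T=A\setminus\{x,x'\}$ will do.

\medskip
(a) Let $W$ be the space of functions $f$ with $\partial_Rf=0$ for every square
$R$. By \eqref{last}, a member of $W$ is determined by its values on $\B$, so
$\dim W\le n$. The $n$ functions $\one_{\K_x}$ lie in $W$ and are linearly
independent. (If $\sum_{x\in A}u_x=0$ for all $A\in\K$, then exchanging one
element of $A$ shows that the $u_x$ are equal, hence zero.) They therefore
span $W$. The seminorm $\sqrt Q$ vanishes on each of them by \eqref{Qe}, and so
vanishes on $W$.

Now let $\F\in\cee$. By the \ekr{} Theorem $e(\F)>0$, so $\one_\F\notin W$.
Thus $\partial_R\one_\F$ is a nonzero integer for some $R$, and
Proposition~\ref{square} gives $e(\F)\ge D/16$.

\medskip
(b) Complete squares in $Q$, working from the last variable to the first. This
gives
\begin{equation}\label{sos}
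Q(f)=\sum_{A\in\K}q_A\big(f(A)-L_A(f)\big)^2,
\end{equation}
where $q_A\ge0$ and $L_A(f)$ is a linear form in the values of $f$ on the sets
preceding $A$. (At each step the remaining form is positive semidefinite. If
its coefficient of $f(A)^2$ is zero, it therefore does not involve $f(A)$ at
all, and we take $q_A=0$ and $L_A=0$.) We claim that
\begin{equation}\label{pivot}
q_A\ge D/16\quad\text{for all }A\in\K\setminus\B.
\end{equation}
To see this, define $g$ to be 0 on the sets preceding $A$ and 1 at $A$, and then
set $g(A')=L_{A'}(g)$ for each later $A'$ in turn. By \eqref{sos},
$Q(g)=q_A$. The square $R$ given by \eqref{last} has $|\partial_Rg|=1$, so
\eqref{pivot} follows from Proposition~\ref{square}.

Finally, let $\F\in\cee$ and $f=\one_\F$. For $A\in\K\setminus\B$, guess that
$f(A)=1$ if $L_A(f)\ge1/2$, and that $f(A)=0$ otherwise. Let $\sss(\F)$
consist of the sets $A\in\K\setminus\B$ for which the guess is wrong. Each guess depends only on
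earlier values of $f$, so from $\F\cap\B$ and $\sss(\F)$ we can recover the
values of $f$ one after another. Each $A\in\sss(\F)$ has
$|f(A)-L_A(f)|\ge1/2$, so \eqref{Qe}, \eqref{sos} and \eqref{pivot} give
$e(\F)\ge|\sss(\F)|D/64$.
\end{proof}

For $n=2k+1$ the passage to light families is unnecessary, since there are
then only $2^n\le v^3$ subfamilies of $\B$ in all.

\begin{thebibliography}{99}

\bibitem{Babai}
L. Babai, On Lov\'asz' lattice reduction and the nearest lattice point problem,
\emph{Combinatorica} \textbf{6} (1986), 1--13.

\bibitem{BBN}
J. Balogh, B. Bollob\'as and B. Narayanan, Transference for the \ekr{} theorem,
\emph{Forum Math. Sigma} \textbf{3} (2015), e23.

\bibitem{BKL}
J. Balogh, R. A. Krueger and H. Luo, Sharp threshold for the \ekr{} theorem,
\emph{Random Structures Algorithms} \textbf{62} (2023), 3--28.

\bibitem{BNR}
B. Bollob\'as, B. Narayanan and A. Raigorodskii, On the stability of the \ekr{}
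theorem, \emph{J. Combin. Theory Ser. A} \textbf{137} (2016), 64--78.

\bibitem{DT}
S. Das and T. Tran, Removal and stability for \ekr{},
\emph{SIAM J. Discrete Math.} \textbf{30} (2016), 1102--1114.

\bibitem{DK}
P. Devlin and J. Kahn, On ``stability'' in the \ekr{} theorem,
\emph{SIAM J. Discrete Math.} \textbf{30} (2016), 1283--1289.

\bibitem{EKR}
P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite
sets, \emph{Quart. J. Math. Oxford Ser. (2)} \textbf{12} (1961), 313--320.

\bibitem{FilmusFKN}
Y. Filmus, Friedgut--Kalai--Naor theorem for slices of the Boolean cube,
arXiv:1410.7834.

\bibitem{FilmusBasis}
Y. Filmus, Orthogonal basis for functions over a slice of the Boolean
hypercube, arXiv:1406.0142.

\bibitem{FP}
U. Fincke and M. Pohst, Improved methods for calculating vectors of short
length in a lattice, including a complexity analysis,
\emph{Math. Comp.} \textbf{44} (1985), 463--471.

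\bibitem{Karger}
D. R. Karger, Random sampling in cut, flow, and network design problems,
\emph{Math. Oper. Res.} \textbf{24} (1999), 383--413.

\bibitem{LY}
T.-Y. Lee and H.-T. Yau, Logarithmic Sobolev inequality for some models of
random walks, \emph{Ann. Probab.} \textbf{26} (1998), 1855--1873.

\bibitem{Lovasz}
L. Lov\'asz, On the Shannon capacity of a graph,
\emph{IEEE Trans. Inform. Theory} \textbf{25} (1979), 1--7.

\bibitem{Yang}
J. Yang, Hitting times for the \ekr{} theorem, arXiv:2612.01800.

\end{thebibliography}

\end{document}
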